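# A short proof of Baker's theorem on lens space surgeries in the Poincaré sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker found knots $K_n$ in the Poincaré homology sphere that have an integral surgery to $L(3n^2+n+1,-3n+2)$ and have tunnel number two when $|n|\ge4$. We give a short proof from an explicit surgery description. The lens space surgery comes from the lantern relation. The lower bound on tunnel number, previously deduced from the classification of toroidal manifolds of Heegaard genus two, comes from an elementary lemma about traces of $2\times2$ matrices. The same lemma shows that the knot groups have rank three.

## 1. Introduction

Let $\mathcal P$ be the Poincaré homology sphere. Its standard Seifert diagram is a $0$-framed unknot with three meridians framed $-2,3,5$. Let $L(p,q)$ be the result of $-p/q$ surgery on the unknot. The *tunnel number* of a knot is the least number of arcs that must be attached to it so that the exterior becomes a handlebody. The *rank* of a group is its least number of generators.

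### Previous results

Baker [1, Theorem 1] constructed knots $K_n\subset\mathcal P$, $n\in\mathbb Z$, with an integral surgery to $L(3n^2+n+1,-3n+2)$. He proved that they have tunnel number two for $|n|\ge4$. They are therefore not doubly primitive, so the analogue of the Berge conjecture fails in $\mathcal P$.

His proof has three stages:

1. A sequence of drawn isotopies identifies a banding of the pretzel knot $P(3,5,-2)$ with a two-bridge knot.
2. Further drawings decompose a second surgery along a torus and identify fillings of the two pieces.
3. Kobayashi's classification of toroidal manifolds of Heegaard genus two [9] shows that this second surgery has genus greater than two.

I know of no other proof. The examples are placed in a wider setting in [2] and [5]. The counterpart of Kobayashi's theorem for two-generator groups is due to Boileau and Weidmann [4]. None of these results is used below.

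### What is new

We define $K_n$ by a surgery diagram in §2 and prove the following.

**Theorem.** *For every integer $n$, the knot $K_n$ lies in $\mathcal P$ and has an integral surgery to $L(3n^2+n+1,-3n+2)$. If $n\notin\{-3,-1,0,2,3\}$, and in particular if $|n|\ge4$, then the group of $K_n$ has rank three and $K_n$ has tunnel number two.*

The main simplification is that the classification theorem is replaced by Lemma 2, which is proved in full in half a page. The proof needs no incompressible surfaces, no structure theory of Heegaard splittings and no tangle isotopies. Its inputs are the basic Kirby moves [8, §§5.1, 5.3], the lantern relation [6, Proposition 5.1] and the classical trace identities for $SL_2$ [7]. The rank statement and the cases $n=-2,1$ go beyond [1] at no extra cost.

Baker specifies his knots by drawing an arc on $P(3,5,-2)$. In §5, which the proof of the Theorem does not use, we translate our definition into that language. The comparison there is with his written description of the arc and its bandings, not with the drawing itself.

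The idea of obstructing tunnel number one through a further Dehn filling is taken from [1]. The dictionary between planar open books and pure braids is standard; see [10]. Our matrices form a bending deformation (see [3, Appendix C]), and Step 2 of Lemma 2 is Markov's classical descent, applied to degrees.

## 2. The knots

Let $D\subset\mathbb C$ be the disk of radius $2$ centred at $2$. Embed $D\times S^1$ in $S^3$ as a standard, untwisted solid torus, and call the disks $D\times\{\theta\}$ *levels*. The circles
$$U_j=\{j\}\times S^1,\qquad j=1,2,3,$$
form an unlink, the closure of the trivial three-braid.

In three different levels, draw round circles $a,b,d$ centred on the real axis, where

- $a$ encloses just the points $1,2$;
- $b$ encloses just the points $2,3$;
- $d$ encloses all three points.

Remove an open tubular neighbourhood of $b$, and do the following surgeries on the other five components.

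| component | $U_1$ | $U_2$ | $U_3$ | $a$ | $d$ |
|---|---|---|---|---|---|
| coefficient | $3$ | $n+2$ | $1-n$ | $1/2$ | $-1/2$ |

Call the result $E_n$. Write $E_n(r)$ for its Dehn filling along the slope $r$ of $b$.

**Definition.** $K_n$ is the core of the filling solid torus in $E_n(0)$.

Thus $E_n$ is the exterior of $K_n$. The slopes $0$ and $1$ meet once, so $E_n(1)$ is an integral surgery on $K_n$.

## 3. The two fillings

### 3.1. $E_n(0)$ is the Poincaré sphere

Let $J\subset S^1$ be a short interval about the level of $b$. Slide $U_2$ over $U_3$ along the band $[2,3]\times J$. Since $U_2$ and $U_3$ are unlinked, the new component $U_2'$ has framing
$$(n+2)+(1-n)=3.$$
It misses the level of $b$. So $b$ is now a $0$-framed meridian of $U_3$, and we may erase both $b$ and $U_3$.

After this, $U_2'$ bounds the disk $[2,3]\times\overline{S^1\setminus J}$. This disk meets $a$ once and misses $U_1$ and $d$. Shrink $U_2'$ along it to a small meridian of $a$.

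Now $d$ is a meridian of $U_1$. Removing $d$ by a slam dunk changes the framing of $U_1$ to $3+2=5$. What remains is the unknot $a$, with coefficient $\frac12=0-\frac1{-2}$, and two meridians framed $3$ and $5$. An inverse slam dunk on $a$ gives the standard diagram of $\mathcal P$.

### 3.2. $E_n(1)$ is the lens space

Let $S$ be the four-holed sphere obtained from $D$ by removing small round disks about $1,2,3$. Let $\delta_1,\delta_2,\delta_3$ be the right-handed Dehn twists about these holes, and let $\delta_4,A,B$ be those about $d,a,b$. The four boundary twists $\delta_j$ are central in the mapping class group of $S$.

Write $M(\phi)$ for the open book with page $S$ and monodromy $\phi$. It depends only on the conjugacy class of $\phi$. We recall its surgery diagram.

The manifold $M(\mathrm{id})$ is $0$-surgery on $U_1\cup U_2\cup U_3$. Composing the monodromy with $k$ right-handed twists about a curve amounts to $-1/k$ surgery on that curve in a level. A Rolfsen twist removes the curve, puts $k$ full twists in the strands it encloses, and adds $k$ to each of their framings.

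In particular,
$$E_n(\infty)=M(\phi_n),\qquad E_n(1)=M(\phi_nB^{-1}),\qquad\text{where }\ \phi_n=\delta_1^{3}\,\delta_2^{n+2}\,\delta_3^{1-n}\,\delta_4^{2}\,A^{-2}.$$

Put $\delta=\delta_1\delta_2\delta_3\delta_4$. The lantern relation says that $ABC=\delta$, where $C$ is the twist about a curve surrounding one of the two semicircles from $1$ to $3$. Hence $A^{-1}=\delta^{-1}BC$. Writing $\sim$ for conjugacy, we get
$$A^{-2}B^{-1}=\delta^{-2}\,B(CBC)B^{-1}\ \sim\ \delta^{-2}BC^2,$$
and therefore
$$\phi_nB^{-1}\ \sim\ \delta_1\,\delta_2^{\,n}\,\delta_3^{-n-1}\,BC^2 .$$

The segment $[2,3]$ and the semicircle form an embedded path through the points $2,3,1$. With the strands in this order, $BC^2$ is the braid $\sigma_1^2\sigma_2^4$. So $E_n(1)$ is surgery on a link $V_1\cup V_2\cup V_3$ in which

- $V_1\cup V_3$ is the positive $(2,4)$ torus link, with framings $3$ and $2-n$;
- $V_2$ is a small meridian of $V_3$, with framing $n+1$.

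The curves $V_1$ and $V_3$ cobound an annulus that induces the framing $2$. The $3$-framed push-off of $V_1$ runs along this annulus, apart from one extra turn around $V_1$. Sliding $V_3$ over $V_1$ along a band in the annulus therefore turns $V_3$ into a meridian of $V_1$. Its new framing is $(2-n)+3-2\cdot2=1-n$.

We now have a linear chain of unknots framed $n+1,\ 1-n,\ 3$. Since
$$n+1-\cfrac{1}{1-n-\cfrac13}=\frac{3n^2+n+1}{3n-2},$$
two slam dunks give $E_n(1)=L(3n^2+n+1,-3n+2)$.

## 4. The tunnel number

### 4.1. Two tunnels suffice

The manifold $E_n$ is also the exterior of the curve $b$ in a page of $M(\phi_n)$. That page is a regular neighbourhood of the union of $b$ and two arcs with ends on $b$. One arc lies inside $b$ and separates hole $2$ from hole $3$. The other lies outside $b$ and passes around hole $1$.

The exterior of a page is the handlebody $S\times[0,1]$. So these two arcs are a tunnel system, and $K_n$ has tunnel number at most two.

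The exterior of a knot with tunnel number $m$ is a handlebody of genus $m+1$ with $2$-handles attached, so its group has rank at most $m+1$. It remains to show that $\pi_1E_n$ cannot be generated by two elements.

### 4.2. A quotient of the knot group

**Lemma 1.** *The group $\pi_1E_n$ surjects onto*
$$\Gamma_n=\langle\, s,u,v\mid s^2,\ u^3,\ (u^{-1}s)^{n+2},\ v^{n-1},\ (sv)^2\,\rangle .$$

*Proof.* The group of the six-component link surjects onto the group of the unlink $U_1\cup U_2\cup U_3$, which is free on the standard meridians $g_1,g_2,g_3$. This map kills the longitudes of the $U_j$ and the meridians of $a$ and $d$. Up to conjugacy and inversion, it sends the longitudes of $a$ and $d$ to $g_1g_2$ and $g_1g_2g_3$. It therefore sends the five surgery relators to
$$g_1^3,\qquad g_2^{n+2},\qquad g_3^{1-n},\qquad (g_1g_2)^2,\qquad (g_1g_2g_3)^2 .$$
Now put $u=g_1$, $s=g_1g_2$ and $v=g_3$. ∎

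### 4.3. An obstruction to having two generators

For $g,h\in SL_2(\mathbb C)$, put
$$x=\operatorname{tr}g,\quad y=\operatorname{tr}h,\quad z=\operatorname{tr}gh,\quad z'=\operatorname{tr}g^{-1}h,\quad \chi=\operatorname{tr}\,ghg^{-1}h^{-1}.$$
We use three classical and elementary facts [7, §2].

- **(T1)** $z+z'=xy$ and $\chi+2=x^2+y^2+z^2-xyz=x^2+y^2-zz'$.
- **(T2)** $\chi=2$ if and only if $g$ and $h$ have a common eigenvector.
- **(T3)** The trace of a word in $g,h$ is a polynomial in $x,y,z$ that depends only on the word.

Let $\mathcal U$ be the group of matrices in $SL_2(\mathbb C[t,t^{-1}])$ that are unitary whenever $|t|=1$.

The trace of an element of $\mathcal U$ is real on the unit circle, so its coefficients of $t^j$ and $t^{-j}$ are complex conjugates. Define its *degree* to be the largest exponent that occurs, with $\deg0=0$. A trace then has degree $0$ exactly when it is constant, and degrees add when nonzero traces are multiplied.

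**Lemma 2.** *Let $H\le\mathcal U$ contain $-I$, two constant matrices that do not commute, and an element with trace $e_0+e_1(t+t^{-1})$, where $e_0,e_1\neq0$. Then $H/\{\pm I\}$ cannot be generated by two elements.*

*Proof.* Suppose that $g,h\in H$ generate $H/\{\pm I\}$. Define the Laurent polynomials $x,y,z,z',\chi$ as above. Among all such pairs choose one that minimizes $\deg x+\deg y$, and order it so that $\deg x\le\deg y$.

*Step 1: $\chi$ is a constant different from $2$.* Suppose $\chi(t_0)=2$ for some $t_0\in\mathbb C^*$. By (T2), the elements of $H$ have a common eigenvector at $t_0$. But two unitary $2\times2$ matrices with a common eigenvector commute, and this contradicts the hypothesis on the two constant matrices. So $\chi-2$ has no zero in $\mathbb C^*$ and is a nonzero monomial. It is real on the unit circle, so it is constant.

*Step 2: $x$ is constant.* Suppose $\deg x>0$. The pairs $(g,gh)$ and $(g,g^{-1}h)$ also generate, so minimality gives
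$$\deg z\ge\deg y,\qquad \deg z'\ge\deg y.$$
By Step 1, $zz'=x^2+y^2-\chi-2$ has degree at most $2\deg y$. Hence $\deg z=\deg z'=\deg y$. This is impossible, because $z+z'=xy$ has degree greater than $\deg y$.

*Step 3: for some integer $k$, both $y$ and $z$ are linear combinations of $t^k$ and $t^{-k}$.* Write $x=\lambda+\bar\lambda$ with $|\lambda|=1$. If $\lambda=\pm1$, then the unitary matrix $g(1)$ is $\pm I$, so $\chi=2$. Thus $\lambda\ne\bar\lambda$. By (T1), the product
$$(z-\lambda y)(z-\bar\lambda y)=z^2-xyz+y^2=\chi+2-x^2$$
is constant. The two factors are complex conjugates on the unit circle. So either both are zero or both are units of $\mathbb C[t,t^{-1}]$. In either case
$$z-\lambda y=\gamma t^k,\qquad z-\bar\lambda y=\bar\gamma t^{-k}$$
for some $\gamma\in\mathbb C$ and $k\in\mathbb Z$. Since $\lambda\neq\bar\lambda$, we can solve for $y$ and $z$.

*Conclusion.* If $k=0$, then by (T3) every trace in $H$ is constant, contrary to hypothesis. Otherwise choose $\zeta$ with $\zeta^k=-1$. Replacing $t$ by $\zeta t$ changes $(x,y,z)$ to $(x,-y,-z)$. Replacing $h$ by $-h$ has the same effect, and it changes each word in $g,h$ by at most a sign. By (T3), the trace $f$ of every element of $H$ therefore satisfies
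$$f(\zeta t)=\pm f(t).$$
For $f=e_0+e_1(t+t^{-1})$, the constant term forces the sign to be $+$. The coefficient of $t$ then forces $\zeta=1$, a contradiction. ∎

### 4.4. End of the proof of the Theorem

Let $n\notin\{-3,-1,0,2,3\}$. Equivalently, $|n+2|\ne1$ and $|n-1|\notin\{1,2\}$. Choose angles
$$\omega\in[\tfrac\pi3,\tfrac\pi2]\ \text{ with }\ (n+2)\omega\in\pi\mathbb Z,\qquad \psi\in(0,\tfrac\pi2)\ \text{ with }\ (n-1)\psi\in\pi\mathbb Z .$$
For instance, take $\omega=\frac\pi2$ for even $n$ and $\omega=\frac\pi2-\frac{\pi}{2|n+2|}$ for odd $n$. Take $\psi=\frac{\pi}{|n-1|}$, or $\psi=\frac\pi3$ if $n=1$.

Put $\alpha=\cos\omega$ and $\beta=\sqrt{3/4-\alpha^2}>0$. Define three elements of $\mathcal U$:
$$
s=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
u=\begin{pmatrix}\frac12+i\alpha&\beta\\-\beta&\frac12-i\alpha\end{pmatrix},\qquad
v=\begin{pmatrix}\cos\psi&t\sin\psi\\-t^{-1}\sin\psi&\cos\psi\end{pmatrix}.
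$$
Let $H$ be the group they generate. It contains $s^2=-I$, and
$$\operatorname{tr}u=2\cos\tfrac\pi3,\qquad \operatorname{tr}u^{-1}s=2\cos\omega,\qquad \operatorname{tr}v=2\cos\psi,\qquad \operatorname{tr}sv=0 .$$

A matrix in $SL_2(\mathbb C)$ with trace $2\cos\theta$, where $0<\theta<\pi$, has distinct eigenvalues $e^{\pm i\theta}$. Its $m$th power is therefore $\pm I$ whenever $m\theta\in\pi\mathbb Z$. So the relations of $\Gamma_n$ hold in $H/\{\pm I\}$, and Lemma 1 gives surjections
$$\pi_1E_n\longrightarrow\Gamma_n\longrightarrow H/\{\pm I\}.$$

The constant matrices $s$ and $u$ do not commute, because $\beta\ne0$. Also
$$\operatorname{tr}uv=\cos\psi-\beta\sin\psi\,(t+t^{-1}),$$
and both coefficients are nonzero. By Lemma 2, $\pi_1E_n$ has rank at least three. By §4.1, its rank is exactly three and $K_n$ has tunnel number two. Together with §3, this proves the Theorem. ∎

## 5. Comparison with Baker's description

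**The arc on the pretzel knot.** Put $a$ in the page $\theta=0$ of $M(\mathrm{id})$ and $b$ in the page $\theta=\pi$. Consider the involution $(w,\theta)\mapsto(\bar w,-\theta)$.

Each of the four arcs of $S\cap\mathbb R$ sweeps out a sphere, whose quotient is a disk. These four disks and the images of the pages $0$ and $\pi$ form a sphere with a ball on each side. So the quotient is $S^3$, and the branch set is the boundary of the four disks. The binding components project to arcs joining the disks in a cycle. The curves $a$ and $b$ project to arcs joining the two pairs of opposite disks.

By the Montesinos trick [11], the monodromy $\phi_n$ inserts $3,\ n+2,\ 1-n,\ 2$ half-twists at the four arcs of the cycle, and $-2$ half-twists at the arc of $a$. The $0$-surgery on $b$ merges two opposite disks by a flat band. The branch set becomes the pretzel knot
$$P\big((n+2)+(1-n),\ 3+2,\ -2\big)=P(3,5,-2).$$

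The knot $K_n$ is the lift of the arc across the band. This is the horizontal arc joining the first two columns, with $n+2$ and $3$ half-twists above it and $1-n$ and $2$ half-twists below it. It lies in a three-bridge sphere. Up to homeomorphism, its flat banding splits into the tangles $\frac1{n+2}+\frac13$ above and $\frac1{1-n}+\frac1{-2}$ below. This agrees with the description of the arc $\kappa_n$ in [1, §§1, 4].

**The toroidal surgery.** Our lower bound also applies directly in Baker's setting, independently of this translation. For $|n|\ge4$, his toroidal surgery is a union of Seifert spaces over $D^2(|n+2|,3)$ and $D^2(|n-1|,2)$ whose regular fibres meet twice on the common torus. Killing both fibres in the fundamental group of any such manifold gives the amalgam of the triangle groups $(2,3,|n+2|)$ and $(2,2,|n-1|)$ over $\mathbb Z/2$. This amalgam is $\Gamma_n$. So §4.4 shows that every knot with such a surgery has tunnel number at least two.

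**Small values of $n$.** It is remarked without proof in [1] that the tunnel number is one for $-3\le n\le2$. Our Theorem gives tunnel number two for $n=1$ and $n=-2$. These two cases can be checked separately: $\Gamma_1\cong A_4*\mathbb Z/2$ and $\Gamma_{-2}\cong\mathbb Z/3*S_3$ have rank three by Grushko's theorem. The remark plays no role in Baker's theorem.

## References

1. K. L. Baker, with an appendix by N. R. Hoffman, *The Poincaré homology sphere, lens space surgeries, and some knots with tunnel number two*, Pacific J. Math. 305 (2020), 1–27. arXiv:1504.06682.
2. K. L. Baker, N. R. Hoffman and J. E. Licata, *Jointly primitive knots and surgeries between lens spaces*, arXiv:1904.03268.
3. M. Boileau and S. Boyer, *On character varieties, sets of discrete characters, and non-zero degree maps*, arXiv:math/0701384.
4. M. Boileau and R. Weidmann, *The structure of 3-manifolds with two-generated fundamental group*, Topology 44 (2005), 283–320. arXiv:math/0111327.
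5. J. Caudell, *On lens space surgeries from the Poincaré homology sphere*, arXiv:2308.15569.
6. B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.
7. W. M. Goldman, *Trace coordinates on Fricke spaces of some simple hyperbolic surfaces*, in Handbook of Teichmüller Theory, Vol. II, European Mathematical Society, 2009.
8. R. E. Gompf and A. I. Stipsicz, *4-Manifolds and Kirby Calculus*, Graduate Studies in Mathematics 20, American Mathematical Society, 1999.
9. T. Kobayashi, *Structures of the Haken manifolds with Heegaard splittings of genus two*, Osaka J. Math. 21 (1984), 437–455.
10. Y. Lekili, *Planar open books with four binding components*, Algebr. Geom. Topol. 11 (2011), 909–928.
11. J. M. Montesinos, *Surgery on links and double branched covers of $S^3$*, in Knots, Groups, and 3-Manifolds, Annals of Mathematics Studies 84, 1975, 227–259.
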